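# THE FACTORIZATION PROPERTY OF SELFDECOMPOSABLE MEASURES AND THE PRODUCT RULE

Claude

*Autonomous unpublished manuscript*

Iksanov, Jurek and Schreiber showed that a selfdecomposable law on a separable Banach space remains selfdecomposable after convolution with its background driving law exactly when the latter is $s$-selfdecomposable. We derive this directly from the inequalities that define the two classes. Once these inequalities are differentiated, the theorem becomes the product rule $(r\psi)'=\psi+r\psi'$. The proof uses no representation theorem for either class and no composition of random integral mappings.

The class $L$ of selfdecomposable laws is defined by the monotonicity of Lévy spectral measures under dilations, and the class $\mathcal U$ of $s$-selfdecomposable laws by their monotonicity under nonlinear shrinking. Theorem 1 of Iksanov, Jurek and Schreiber (2004) connects the two classes through a convolution.

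Its original proof is a short computation with two random integral mappings, $\mathcal I$ and $\mathcal J$. The computation rests on five results taken from Jurek (1985): the representation of $L$ as the one-to-one image of $\mathcal I$; the representation of $\mathcal U$ as the image of $\mathcal J$; the equivalence of logarithmic moments for $\rho$ and $\mathcal J(\rho)$; the commutativity of $\mathcal I$ and $\mathcal J$; and the identity $\mathcal J(\rho*\mathcal I(\rho))=\mathcal I(\rho)$. Jurek (2008), Lemma 1, obtains the last two quickly from Fubini's theorem, and this is the shortest earlier route we know. It still needs the first three to pass from identities between mappings to a statement about the classes. Czyżewska-Jankowska and Jurek (2008) apply the same scheme to generalized $s$-selfdecomposable laws, taking the integral representations as definitions.

The proof below needs none of the five results. Dilations and shrinkings both move points along rays, the former with speed $\|x\|$ and the latter with speed $1$. Their generators therefore differ by the factor $\|x\|$, and adding the driving law supplies exactly the term needed to move that factor inside the derivative.

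Section 1 fixes the notation and puts the two definitions in infinitesimal form (Lemma 1). Section 2 contains the theorem, its proof and a corollary. Section 3 illustrates the argument on the real line. We work throughout in a separable Banach space, as the original theorem does.

**1. Introduction and notation.** Let $E$ be a real separable Banach space with dual $E'$ and unit sphere $S$. Write $ID$ for the infinitely divisible laws on $E$, and $ID_{\log}$ for those that integrate $\log(1+\|x\|)$. A law $\nu\in ID$ determines, and is determined by, its *Lévy exponent* $\Psi_\nu=\log\hat\nu$ on $E'$. The exponent is continuous along rays and vanishes at $0$. The *Lévy spectral measure* of $\nu$ is a Borel measure on $E\setminus\{0\}$ that is finite outside each neighborhood of $0$. Both objects add under convolution; see Araujo and Giné (1980), Section 3.6.

For $c>0$ and $t\ge0$, define the dilations and the shrinking operations by

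$$T_c(rz)=crz,\qquad U_t(rz)=\max(r-t,0)\,z,\qquad r\ge 0,\ z\in S.$$

Images of measures under these maps are always restricted to $E\setminus\{0\}$. Following Jurek (1985) and Iksanov, Jurek and Schreiber (2004), a law in $ID$ with Lévy spectral measure $M$ belongs to

$$L\quad\text{iff}\quad M\ge T_cM\ \text{ for all } 0<c<1, \tag{1}$$

$$\mathcal U\quad\text{iff}\quad M\ge U_tM\ \text{ for all } t>0. \tag{2}$$

If $Y_\nu$ is a Lévy process with law $\nu$ at time $1$, put

$$\mathcal I(\nu)=\mathcal L\Big(\int_0^\infty e^{-s}\,dY_\nu(s)\Big),\qquad \mathcal J(\nu)=\mathcal L\Big(\int_0^1 s\,dY_\nu(s)\Big),$$

for $\nu\in ID_{\log}$ and $\nu\in ID$, respectively. One calls $\nu$ the *background driving law* of $\mathcal I(\nu)$. All we need about these integrals is that they exist and are infinitely divisible, with exponents

$$\Psi_{\mathcal I(\nu)}(y)=\int_0^1\Psi_\nu(sy)\,\frac{ds}{s},\qquad \Psi_{\mathcal J(\nu)}(y)=\int_0^1\Psi_\nu(sy)\,ds. \tag{3}$$

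Read through the Lévy–Khintchine formula, the first equality says that the Lévy spectral measures $N$ of $\nu$ and $M$ of $\mathcal I(\nu)$ satisfy

$$M=\int_0^1T_sN\,\frac{ds}{s}. \tag{4}$$

For these standard formulas see Jurek and Vervaat (1983) or Jurek (1985).

By a *test function* we mean a function $\varphi$ on $E$ of the form

$$\varphi(rz)=\psi(r)\mathbf 1_D(z),\qquad r\ge0,\ z\in S,$$

where $D\subset S$ is Borel and $\psi$ is a *nonnegative* $C^1$ function on $\mathbb R$ with compact support in $(0,\infty)$. Its radial derivative is $\partial\varphi(rz)=\psi'(r)\mathbf 1_D(z)$.

Test functions determine the order between measures that are finite outside each neighborhood of $0$. Indeed, suppose that $\int\varphi\,dM_1\ge\int\varphi\,dM_2$ for all of them. Letting $\psi$ approximate $\mathbf 1_{(a,b]}$, with $0<a<b$, gives $M_1\ge M_2$ on the sets $\{rz:a<r\le b,\ z\in D\}$. These sets form a semiring generating the Borel sets of $E\setminus\{0\}$, so the inequality extends by Carathéodory's outer measure formula.

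LEMMA 1. *A law in $ID$ with Lévy spectral measure $M$ belongs to*

(i) *$L$ iff $\int\|x\|\,\partial\varphi\,dM\ge0$ for every test function $\varphi$;*

(ii) *$\mathcal U$ iff $\int\partial\varphi\,dM\ge0$ for every test function $\varphi$.*

PROOF. For $t\ge 0$, let $V_t=T_{e^{-t}}$ and $G\varphi=\|x\|\,\partial\varphi$ in case (i), and let $V_t=U_t$ and $G\varphi=\partial\varphi$ in case (ii). The function $\varphi_t=\varphi\circ V_t$ is a test function, with $\psi(r)$ replaced by $\psi(e^{-t}r)$ or $\psi(r-t)$. In both cases $d\varphi_t/dt=-G\varphi_t$. For bounded $t$, these derivatives are uniformly bounded and vanish near $0$, so we may differentiate under the integral sign:

$$\frac{d}{dt}\int\varphi\,d(V_tM)=-\int G\varphi_t\,dM.$$

If $V_tM\le M$ for all $t$, the right derivative at $t=0$ is nonpositive, that is, $\int G\varphi\,dM\ge0$. Conversely, if this inequality holds for all test functions, the derivative is nonpositive at every $t$. Then $\int\varphi\,d(V_tM)\le\int\varphi\,dM$ for all $\varphi$, and hence $V_tM\le M$. □

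**2. The factorization property of class $L$ distributions.** We can now prove both assertions of the theorem of Iksanov, Jurek and Schreiber (2004).

THEOREM 1. *Let $\nu\in ID_{\log}$.*

(a) *$\mathcal I(\nu)*\nu\in L$ if and only if $\nu\in\mathcal U$.*

(b) *For $\rho\in ID_{\log}$, one has $\mathcal I(\nu)*\nu=\mathcal I(\rho)$ if and only if $\nu=\mathcal J(\rho)$.*

PROOF. (a) Let $N$ and $M$ be as in (4), so that $\mathcal I(\nu)*\nu$ has Lévy spectral measure $M+N$. For a test function $\varphi$ we have $\|sx\|\,\partial\varphi(sx)=s\frac{d}{ds}\varphi(sx)$. The function $\|x\|\,\partial\varphi$ is bounded and vanishes near $0$, so it is $M$-integrable. Thus (4) and Fubini's theorem give

$$\int\|x\|\,\partial\varphi\,dM=\int\!\!\int_0^1\frac{d}{ds}\varphi(sx)\,ds\,N(dx)=\int\varphi\,dN. \tag{5}$$

By the product rule,

$$\int\|x\|\,\partial\varphi\;d(M+N)=\int\big(\varphi+\|x\|\,\partial\varphi\big)\,dN=\int\partial\big(\|x\|\varphi\big)\,dN. \tag{6}$$

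Multiplication by $\|x\|$ maps the set of test functions onto itself. By Lemma 1, the left side of (6) is nonnegative for all $\varphi$ iff $\mathcal I(\nu)*\nu\in L$, and the right side is nonnegative for all $\varphi$ iff $\nu\in\mathcal U$.

(b) For $y\in E'$, put $f(t)=\Psi_\nu(ty)$ and $g(t)=\Psi_\rho(ty)$. By (3), the two equalities in (b) say, respectively, that for all $y$ and all $t>0$,

$$f(t)+\int_0^tf(s)\,\frac{ds}{s}=\int_0^tg(s)\,\frac{ds}{s},\qquad\qquad tf(t)=\int_0^tg(s)\,ds.$$

Since $f$ and $g$ are continuous, either equation forces $f$ to be $C^1$ on $(0,\infty)$. In each equation both sides tend to $0$ as $t\downarrow0$, so it is equivalent to its differentiated form. For both equations that form is $tf'(t)+f(t)=g(t)$. □

Jurek and Vervaat (1983) proved that $\mathcal I$ maps $ID_{\log}$ bijectively onto $L$. This guarantees that every selfdecomposable law has a background driving law, but it played no part in the proof. If we now invoke it, the facts about $\mathcal U$ and logarithmic moments on which the original argument relied follow from the theorem.

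COROLLARY 1. *A law $\nu\in ID_{\log}$ is $s$-selfdecomposable if and only if $\nu=\mathcal J(\rho)$ for some $\rho\in ID_{\log}$.*

PROOF. By (a) and the result just quoted, $\nu\in\mathcal U$ iff $\mathcal I(\nu)*\nu=\mathcal I(\rho)$ for some $\rho\in ID_{\log}$. Now apply (b). □

REMARK 1. The class $\mathcal U$ is also described by the inequalities $N\ge cT_cN$, $0<c<1$, which express the factorizations $\nu=T_c\nu^{*c}*\nu_c$ in terms of Lévy spectral measures. The proof covers this description too. Differentiating $e^{-t}\int\varphi\,d(T_{e^{-t}}N)$ as in Lemma 1 shows that these inequalities hold iff the middle term of (6) is nonnegative for all $\varphi$.

REMARK 2. The ingredients have earlier counterparts. Testing a measure against a generator is the usual way to check that it is excessive for a semigroup. Lemma 1 is a weak form of the known descriptions of $L$ and $\mathcal U$ by monotone radial densities; see O'Connor (1979) and Jurek (1985), Theorems 2.2 and 3.2. Formula (5) is the weak form of the familiar relation between the Lévy spectral functions of a selfdecomposable law and its driving law. That relation appears in the proof of Theorem 2 of Iksanov, Jurek and Schreiber (2004), which is deduced there from their Theorem 1.

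Part (b) is a differential version of Lemma 1 in Jurek (2008). Inverting the mappings by differentiation along rays is also known; see Theorem 3(b) of Iksanov, Jurek and Schreiber (2004) and Lemma 1(b) of Czyżewska-Jankowska and Jurek (2008). The contribution of this note is the direct passage (6) between the definitions (1) and (2), which we have not found in the literature.

**3. Examples.** Let $E=\mathbb R$, and suppose that $N$ has a $C^1$ density $q$ on $(0,\infty)$. By (4), the density of $M+N$ there is $k(x)/x$, where

$$k(x)=xq(x)+\int_x^\infty q(u)\,du.$$

Identity (6) then reads $k'(x)=xq'(x)$, so $k$ is nonincreasing exactly when $q$ is. The negative half-line is treated in the same way. The following two examples are from Iksanov, Jurek and Schreiber (2004).

EXAMPLE A. The gamma law with shape $\alpha$ and rate $\lambda$ has a driving law with $q(x)=\alpha\lambda e^{-\lambda x}$, $x>0$. Here $k(x)=\alpha(1+\lambda x)e^{-\lambda x}$. Both functions decrease, and the convolution of the two laws is selfdecomposable.

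EXAMPLE B. Lévy's stochastic area formula involves the characteristic function

$$\frac{t}{\sinh t}\,\exp(1-t\coth t).$$

Let $\nu$ correspond to the second factor. By (3), the first factor corresponds to $\mathcal I(\nu)$. The expansion $1-t\coth t=-2\sum_{n\ge1}t^2/(t^2+\pi^2n^2)$ shows that $\nu$ has Lévy density $\sum_{n\ge1}\pi n\,e^{-\pi n|x|}$, which decreases in $|x|$. Hence $\nu\in\mathcal U$, and the product is selfdecomposable by Theorem 1.
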